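# Computational limits of noisy low-rank matrix completion with general sampling distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the optimal rate of noisy matrix completion can be reached efficiently when the sampling distribution is arbitrary. For a bounded $m\times m$ matrix of rank $r$ and $n$ observations in Gaussian noise, exhaustive search has prediction risk $rm/n$ up to a logarithm. The best general guarantee in polynomial time is $\sqrt{rm/n}$. We prove that the gap is real in the low-degree model of computation. For $r$ between a constant and $m^{1/24}$, every estimator of degree at most $m^{1/24}$ has worst-case risk at least a constant times $\min\{\sqrt{rm/n},\,r^2m/n\}$. This matches the bound for the max-norm estimator, up to a constant, for $rm\le n\le r^3m$. A second construction shows that the loss can exceed every power of $r$ and $\log n$, even when the sampling distribution is known and has bounded marginals.

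**Keywords:** low-degree polynomials; matrix completion; max-norm; non-uniform sampling; statistical-computational gap

## 1. Introduction

We study the estimation of a low-rank matrix from noisy observations of entries drawn from an arbitrary distribution $\Pi$. The question is whether generality in the sampling scheme has a computational price.

Under uniform sampling it has none. For an $m\times m$ matrix of rank $r$ with bounded entries, nuclear norm penalization attains the minimax rate $rm/n$ up to a logarithm [16]. Negahban and Wainwright [20] treated product distributions. Klopp [15] removed the product structure. She assumed that no row or column is sampled too often and that every entry has probability at least $1/(\mu m^2)$. Liu and Weng [18] removed the logarithm under mild further conditions. These bounds grow with $\mu$ and say nothing when some entries cannot be observed.

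Without a lower bound on the sampling probabilities, the natural loss is the prediction error in $L_2(\Pi)$. Exhaustive search still achieves the *fast rate* $rm/n$, up to a logarithm, for every $\Pi$. Convex programs based on the max-norm achieve the *slow rate* $\sqrt{rm/n}$ [5, 11, 22]. Accuracy $\varepsilon$ thus costs about $rm/\varepsilon$ observations in principle, and $rm/\varepsilon^2$ with known efficient methods.

In the present paper we show that this difference is intrinsic for low-degree estimators. These form the standard class for locating computational thresholds in high-dimensional estimation [14, 21, 23]. Theorem 5 gives, for all estimators of degree at most $m^{1/24}$,
$$
\sup_{\Pi,A_0}\mathbb E\|\hat A-A_0\|^2_{L_2(\Pi)}\ \gtrsim\ \min\Big\{\sqrt{\frac{rm}{n}},\ \frac{r^2m}{n}\Big\}.
$$
The slow rate therefore cannot be improved in this class, by more than a constant, when $rm\le n\le r^3m$. The model is well specified: the matrix has exactly low rank, and the noise is standard Gaussian and independent of the design.

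One might still hope for the fast rate with a larger power of $r$, or with knowledge of $\Pi$. Theorem 9 and Corollary 10 exclude both. For a fixed known $\Pi$ with bounded marginals, the risk can be as large as $(m/n)^{4/5+\varepsilon}$ while the rank is only $(n/m)^\varepsilon$. In contrast, low-degree estimators do attain the fast rate, up to logarithms, under uniform sampling (Proposition 3).

Both constructions use cancellation. The matrix is a combination of large terms which nearly cancel on the support of $\Pi$. What remains is small, and to a low-degree estimator it looks like independent signs, although it has far fewer parameters than entries.

The lower bounds are unconditional, but they concern a restricted class. We do not prove hardness for all polynomial-time algorithms.

Section 2 introduces the model and the estimators. Sections 3 and 4 treat unknown and known sampling distributions. Section 5 proves the correlation bound behind Theorem 5. The remaining proofs are in the appendices.

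## 2. Preliminaries

### 2.1. Model and sampling scheme

We observe
$$
Y_i=\langle X_i,A_0\rangle+\xi_i,\qquad i=1,\dots,n.
$$
The $\xi_i$ are i.i.d. $N(0,1)$. The $X_i$ are independent of the noise and i.i.d. on the canonical basis of $\mathbb R^{m\times m}$, with law $\Pi$. We write $\pi_e$ for the probability of the entry $e=(j,k)$. The matrix $A_0$ belongs to
$$
\mathcal A(r)=\{A:\ \operatorname{rank}A\le r,\ \|A\|_\infty\le1\}.
$$
The risk of an estimator is
$$
\mathcal R(\hat A;\Pi,A_0)=\mathbb E\|\hat A-A_0\|_{L_2(\Pi)}^2=\sum_e\pi_e\,\mathbb E(\hat A_e-A_{0,e})^2 .
$$
We keep the first of the two sampling conditions of [15] and drop the second.

**Assumption 1.** *Every row and every column has probability at most $L/m$ under $\Pi$.*

The set of such distributions is denoted by $\mathcal P(L)$.

Two upper bounds hold for every $\Pi$. First, each $A\in\mathcal A(r)$ factors as $UV^T$, where $U$ and $V$ have $r$ columns and entries in $[-1,1]$. To see this, take for $U$ columns of $A$ of maximal volume and apply Cramer's rule. For $n\ge rm$, the class thus has a $1/n$-net in $\|\cdot\|_\infty$ of log-cardinality $O(rm\log n)$. The standard bound for least squares over a finite class gives
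$$
\mathcal R\le C\,\frac{rm\log n}{n}.\tag{1}
$$
Second, for $2m\le n\le m^2$, least squares under the constraints $\|A\|_\infty\le1$ and $\|A\|_{\max}\le\sqrt r$ is a semidefinite program, and satisfies [5, Theorem 3.1]
$$
\mathcal R\le C\sqrt{rm/n}.\tag{2}
$$

### 2.2. Estimators of bounded order

**Definition 2.** An estimator has *order $D$* if each of its entries has the form
$$
\sum_{S\subset[n],\ |S|\le D}f_S\big((X_i,Y_i)_{i\in S}\big),
$$
where the $f_S$ are measurable functions of at most exponential growth. The class of these estimators is $\mathcal E_D$.

This is a version of the coordinate degree of [17]. The class contains all polynomials of degree $D$ in the entries of $\sum X_i$ and $\sum Y_iX_i$. There is no restriction on the rank of $\hat A$ or on the cost of computing the $f_S$.

The next result, proved in Appendix D, shows that the class is rich enough for the classical problem.

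**Proposition 3.** *Let $\Pi$ be uniform, $m\ge C$ and $m\log^4m\le n\le m^2$. There is an estimator of order at most $C\sqrt{(n/m)\log m}$ whose risk on $\mathcal A(r)$ is at most $Crm\log^2(m)/n$.*

Both lower bounds start from the following lemma. Let $A^e$ be the matrix $A_0$ with its entry $e$ replaced by zero.

**Lemma 4.** *If $|A_{0,e}|\le1$ and $n\pi_eA_{0,e}^2\le1$, then every statistic $T$ satisfies*
$$
(\mathbb E_{\Pi,A^e}T-A_{0,e})^2\le6\,\mathbb E_{\Pi,A_0}(T-A_{0,e})^2 .
$$

*Proof.* The likelihood ratio of $(\Pi,A^e)$ to $(\Pi,A_0)$ has second moment $\big(1+\pi_e(\exp(A_{0,e}^2)-1)\big)^n\le6$. Apply the Cauchy–Schwarz inequality. ∎

### 2.3. Notation

- $c,C,c_0,C_0$ are positive numerical constants, and $c,C$ may change from line to line.
- $\|A\|$, $\|A\|_2$ and $\|A\|_\infty$ are the operator, Frobenius and entrywise maximum norms.
- A set of entries is viewed as a bipartite graph on the rows and columns.
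- For a function $W$ on a finite abelian group, $\widehat W(\chi)$ is the average of $W\bar\chi$.

We repeatedly use Chernoff's bound. A sum of independent $[0,1]$-valued variables reaches $R$ with probability at most $2^{-R}$ whenever $R$ is at least six times its mean.

## 3. Matrix completion with unknown sampling distribution

The proof of the following theorem is given in Appendix A.

**Theorem 5.** *Let $C\le r\le m^{1/24}$, $1\le D\le m^{1/24}$ and $n\ge rm$. With $L=C(1+D\log(m)/r)$,*
$$
\inf_{\hat A\in\mathcal E_D}\ \sup_{\Pi\in\mathcal P(L),\ A_0\in\mathcal A(r)}\mathcal R(\hat A;\Pi,A_0)\ \ge\ c\min\Big\{\sqrt{\frac{rm}{n}},\ \frac{r^2m}{n}\Big\}.
$$

In particular, Assumption 1 holds with a numerical constant when $D\le r/\log m$.

The proof has two ingredients. The first is a low-rank pattern with two level sets that are both nearly invisible in the spectrum. It is constructed in Appendix B.

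**Lemma 6.** *Let $P=2Q$ be a power of two, let $1\le H\le c_0Q$ be an integer, and let $G=\mathbb F_P^6$. There are functions $a:G\to[-1,1]$ and $W_+,W_-:G\to[0,C_0P]$ such that:*

1. *$a$ has at most $3P^2$ non-zero Fourier coefficients;*
2. *$W_\pm$ has mean one, and $a=\pm H/(3Q)$ wherever $W_\pm>0$;*
3. *$|\widehat W_\pm(\chi)|\le C_0H/P^2$ for every non-trivial character $\chi$;*
4. *all values of $W_+$ and $W_-$ are integer multiples of one number, which is at least $c$.*

The second ingredient concerns a random signed graph. Let $G$ be a finite abelian group in which $g+g=0$ for all $g$. Let $W_\pm:G\to[0,\Lambda]$ have mean one, disjoint supports, and non-trivial Fourier coefficients of modulus at most $\lambda\le1$. Set
$$
\Delta=\frac1{16\lambda^2},\qquad p=\frac\Delta q .
$$
Draw independent uniform *types* $u_1,\dots,u_q,v_1,\dots,v_q\in G$. Given the types, the pairs $e=(j,k)$ independently become edges of sign $\omega\in\{+,-\}$ with probability
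$$
p_{e,\omega}=\tfrac p2\,W_\omega(u_j+v_k).
$$
Let $Z_{e,\omega}$ indicate this event. Fix a pair $e_0$. Let $\mathbb P_0$ be the law conditional on $e_0$ being an edge, and let $x=\pm1$ be the sign of that edge.

**Proposition 7.** *If $2^{29}D^8\Lambda^7\lambda^{-12}\le q$, every polynomial $f$ of degree at most $D$ in $(Z_{e,\omega})_{e\ne e_0}$ satisfies*
$$
|\mathbb E_0[xf]|\le\tfrac12(\mathbb E_0f^2)^{1/2}.
$$

To combine them, take $A_0=(a(u_j+v_k))$ and sample from the edges. The rank is about $r=P^2$, the observed entries are $\pm h$ with $h\asymp H/P$, and the degree is $\Delta\asymp r/h^2$. The signs must be estimated one at a time, which takes $m\Delta/h^2\asymp rm/h^4$ observations. With fewer, the risk is of order $h^2$. This is the slow rate.

**Remarks.** *Comparison to other works.* The hardness results of Hardt et al. [13] and Chawin and Haviv [6] concern worst-case inputs and require an output of low rank. They do not constrain general estimators from random samples. The minimax lower bound of [5] is over a max-norm ball. It cannot extend to $\mathcal A(r)$, by (1). We know of no published computational lower bound in the present model that leaves the rank of the estimator free. Gaps between fast and slow rates under general designs are known in sparse regression [3, 24], and Luo and Gao [19] proved low-degree bounds for graphon estimation.

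Proposition 7 is a bound of Kesten–Stigum type, in the line of [7, 14, 23]. Its proof follows Schramm and Wein [21] and Sohn and Wein [23] in expanding in the underlying independent variables. The block model bound of [23] requires positive connection probabilities. Here most of them must vanish, since the observed entries have to equal $\pm h$ exactly. Hiding a structure below the spectral bulk is the idea of quiet planting; see [1].

*Optimality.* For $rm\le n\le r^3m$, Theorem 5 matches the polynomial-time bound (2) up to a constant. At $n=r^3m$ the lower bound is $c/r$, whereas (1) gives $C\log(n)/r^2$. The gap is polynomial in $m$ when $r$ is a power of $m$. The semidefinite program in (2) is not itself claimed to have bounded order.

*Possible extensions.* The proof uses only that the mean of each entry of $\hat A$ is a polynomial of degree $D$ in the signed graph. It therefore also covers estimators that depend polynomially on $\Pi$, with total degree $D$.

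## 4. Matrix completion with known sampling distribution

We now fix $\Pi$ and allow the estimator to depend on it arbitrarily. For integers $b\ge8$ and $s\ge1$, put
$$
\Delta=\Big(\frac{2^b}{24b}\Big)^{s/2},\qquad h=2^{-(b+1)s},
$$
and suppose that
$$
r\ge(2b+1)^s,\qquad \log m\ge C\,sb\,2^b(b+\log D).\tag{3}
$$

The next proposition, proved in Appendix C, gives low-rank matrices whose entries are locally independent on a graph of degree much larger than the rank.

**Proposition 8.** *Under (3), there are a graph $E\subset[m]^2$ and a random matrix $B\in\mathcal A(r)$ with the following properties. The graph has at least $\Delta m/4$ edges and maximal degree at most $11\Delta$. The variables $B_e/h$, $e\in E$, are $(D+1)$-wise independent uniform signs.*

**Theorem 9.** *Under (3), there is $\Pi\in\mathcal P(44)$ such that, for every $n$,*
$$
\inf_{\hat A\in\mathcal E_D}\ \sup_{A_0\in\mathcal A(r)}\mathcal R(\hat A;\Pi,A_0)\ \ge\ \frac1{24}\min\Big\{h^2,\ \frac{\Delta m}{n}\Big\}.
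$$

*Proof.* Let $\Pi$ be uniform on $E$. Let $A_0=\delta B$ with $\delta^2=\min\{1,|E|/(nh^2)\}$. For $e\in E$ put $F_e=\mathbb E_{\Pi,A^e}\hat A_e$.

Condition on the positions of the observations entering each $f_S$. This shows that $F_e$ is a sum of functions, each depending on at most $D$ of the $B_{e'}$ with $e'\in E\setminus\{e\}$. Averaging over $B$ gives $\mathbb E[F_eA_{0,e}]=0$, and so $\mathbb E(F_e-A_{0,e})^2\ge\delta^2h^2$. By Lemma 4, the average risk is at least $\delta^2h^2/6$. ∎

**Corollary 10.** *For each $\varepsilon>0$ there is $c_\varepsilon>0$ such that the following holds. If*
$$
D\ge2,\qquad 1/c_\varepsilon\le n/m\le m^{c_\varepsilon/\log D},\qquad r\ge(n/m)^\varepsilon,
$$
*then some $\Pi\in\mathcal P(44)$ satisfies*
$$
\inf_{\hat A\in\mathcal E_D}\ \sup_{A_0\in\mathcal A(r)}\mathcal R(\hat A;\Pi,A_0)\ \ge\ c_\varepsilon\,(m/n)^{4/5+\varepsilon}.
$$

*Proof.* Fix $b$ large in terms of $\varepsilon$, and let $s=\lfloor\frac2{5b}\log_2(n/m)\rfloor$. Then $2^{bs}$ lies between $2^{-b}(n/m)^{2/5}$ and $(n/m)^{2/5}$. It follows that
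$$
(2b+1)^s\le(n/m)^\varepsilon,\qquad h^2\ge(m/n)^{4/5+\varepsilon},\qquad \Delta\ge c_\varepsilon(n/m)^{1/5-\varepsilon}.
$$
For $c_\varepsilon$ small enough, $s\ge1$ and (3) holds. Apply Theorem 9. ∎

Take $D$ of order $\exp\sqrt{\log m}$ and $n/m$ a small power of $D$. Proposition 3 then gives the fast rate under uniform sampling, up to logarithms, within $\mathcal E_D$. By Corollary 10, no bound of the form $(r\log n)^Km/n$ holds in that class for all $\Pi\in\mathcal P(44)$, whatever the constant $K$.

Taking $s=1$ gives a statement at fixed rank. For $D$ a small power of $m$ depending on $r$, any bound $K(r)m/n$ requires $K(r)\ge c\,2^{r/4}/\sqrt r$.

**Remarks.** *Comparison to other works.* The signs in Proposition 8 form a sparse linear code without short parity checks, or even covers in the terminology of [10]. The new point is that such a code can consist of entries of a real matrix of very small rank. The way one sign is recovered from a few sums is borrowed from index coding [2].

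*Limitations.* We do not know whether the exponent $4/5$ can be lowered to $1/2$. Low-degree bounds are evidence of hardness and can fail to predict it in special algebraic settings, including some noisy linear codes [4].

## 5. Bound on the correlation

We prove Proposition 7. Its hypothesis implies $p_{e,\omega}\le1/2$. Put $W_0=(W_++W_-)/2$. Under $\mathbb P_0$, the types have density $W_0$, evaluated at the sum of the endpoint types of $e_0$. The sign $x$ is a function of these two types. Given the types, the $Z_{e,\omega}$ with $e\ne e_0$ are independent Bernoulli variables, because one of $p_{e,+}$ and $p_{e,-}$ is zero.

### 5.1. Reduction to conditional means

For a set $\alpha$ of signed edges other than $e_0$, let $Z^\alpha$, $p^\alpha$ and $W^\alpha$ denote the corresponding products. We consider only sets with $|\alpha|\le D$ and $\mathbb E_0Z^\alpha>0$. This family is closed under taking subsets, and $f=\sum_\alpha f_\alpha Z^\alpha$ almost surely. Define
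$$
M(\alpha)=\mathbb E_0[x\mid Z^\alpha=1],\qquad
\kappa_\beta=\sum_{\alpha\subset\beta}(-1)^{|\beta\setminus\alpha|}M(\alpha),\qquad
g_\beta=\sum_{\alpha\supset\beta}f_\alpha\,p^{\alpha\setminus\beta}.
$$
Möbius inversion gives $\mathbb E_0[xZ^\alpha]=\mathbb E_0[p^\alpha]\sum_{\beta\subset\alpha}\kappa_\beta$. Hence
$$
\mathbb E_0[xf]=\sum_\beta\kappa_\beta\,\mathbb E_0[p^\beta g_\beta].
$$
Also $f=\sum_\beta g_\beta\prod_{(e,\omega)\in\beta}(Z_{e,\omega}-p_{e,\omega})$, and these terms are orthogonal given the types. So
$$
\mathbb E_0f^2\ge\sum_\beta2^{-|\beta|}\,\mathbb E_0[p^\beta g_\beta^2].
$$
By the Cauchy–Schwarz inequality, it suffices to prove
$$
\sum_\beta2^{|\beta|}\kappa_\beta^2\,\mathbb E_0p^\beta\le\tfrac14.\tag{4}
$$

### 5.2. Decomposition into paths

With expectations over uniform types,
$$
M(\alpha)=\frac{\mathbb E[\frac12(W_+-W_-)(e_0)\,W^\alpha]}{\mathbb E[W_0(e_0)\,W^\alpha]}.
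$$
Let $\Gamma$ be the graph $\beta\cup\{e_0\}$. An edge of $\beta$ has no effect on $M$ if it has an endpoint of degree one in $\Gamma$, since it then integrates to one. It also has no effect if it lies outside the component of $e_0$. If an endpoint of $e_0$ has degree one, $M$ vanishes on all subsets of $\beta$. Thus $\kappa_\beta=0$ unless $\Gamma$ is connected with minimal degree at least two.

For such a graph, let $\ell=|\beta|$, and let $\gamma\ge1$ be the number of edges outside a spanning tree. Mark the endpoints of $e_0$ and all vertices of degree at least three. The degrees satisfy $\sum(\deg-2)=2\gamma-2$, so at most $2\gamma$ vertices are marked. Consequently $\beta$ splits into $J\le3\gamma$ paths between marked vertices, with unmarked interiors. Call their lengths $\ell_1,\dots,\ell_J$.

An incomplete path integrates to one. So $M(\alpha)$ depends only on which paths are contained in $\alpha$, and $\kappa_\beta$ is the $J$-fold difference of $M$ over the paths.

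Integrating out the interior of path $i$ gives a convolution $1+K_i$ of $\ell_i$ of the functions $W_\pm$, evaluated at the sum of its endpoint types. Parseval's identity gives $\sum_\chi|\widehat W_\pm(\chi)|^2\le\Lambda$. Hence, for $\ell_i\ge2$,
$$
\|K_i\|_\infty\le\epsilon_i:=\Lambda\lambda^{\ell_i-2}.
$$
Define $\epsilon_i$ by the same formula when $\ell_i=1$. Call path $i$ *long* if $\epsilon_i\le1/(8D)$ and *short* otherwise. Paths of length one are short.

### 5.3. The coefficients

Fix a subset of the short paths. Let $\nu$ be the law of the marked types whose density is proportional to $W_0(e_0)$ times the kernels $1+K_i$ of this subset. Consider
$$
\varphi(z)=\frac{\mathbb E_\nu\big[x\prod_{i\ \rm long}(1+z_iK_i)\big]}{\mathbb E_\nu\big[\prod_{i\ \rm long}(1+z_iK_i)\big]}.
$$
At points with coordinates in $\{0,1\}$, this takes the corresponding values of $M$.

Let $R_i=1/(4D\epsilon_i)\ge2$. On the polydisc $|z_i|\le R_i$, the product differs from one by at most $\exp(1/4)-1$, since $J\le D$. So $\varphi$ is analytic there and $|\varphi|\le2$. In one variable, Cauchy's formula gives
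$$
|\varphi(1)-\varphi(0)|=\Big|\frac1{2\pi}\oint_{|z|=R_i}\frac{\varphi(z)}{z(z-1)}\,dz\Big|\le8D\epsilon_i\sup|\varphi|.
$$
Apply this to each long path. Each short path costs a factor $2\le16D\epsilon_i$ in the sum over subsets. Therefore
$$
|\kappa_\beta|\le2\prod_{i=1}^J16D\epsilon_i\le2\,(16D\Lambda\lambda^{-2})^{3\gamma}\lambda^{\ell}.\tag{5}
$$

### 5.4. Summation

Integrate along a spanning tree containing $e_0$, and bound the other factors by $\Lambda$. This gives $\mathbb E_0p^\beta\le(p/2)^\ell\Lambda^\gamma$.

The graph $\Gamma$ has $\ell+2-\gamma\le D+1$ vertices. There are at most $4^\ell$ shapes for a rooted spanning tree, $q^{\ell-\gamma}$ choices of its vertices outside $e_0$, $D^{2\gamma}$ choices of the remaining edges, and $2^\ell$ choices of signs. By (5), the left side of (4) is at most
$$
4\sum_{\ell\ge1}(8\Delta\lambda^2)^\ell\sum_{\gamma\ge1}\Big(\frac{2^{24}D^8\Lambda^7\lambda^{-12}}q\Big)^\gamma\le\frac4{31}.
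$$
This proves (4). ∎

## Appendix A: Proof of Theorem 5

**The prior.** Let $P=2Q$ be the largest power of two with $3P^2\le r$, and let $q=\lfloor m/2\rfloor$. Put
$$
h_*=(rm/n)^{1/4},\qquad H=\max\{1,\lfloor c_0Qh_*\rfloor\},\qquad h=H/(3Q).
$$
For $r$ large, Lemma 6 applies. Draw the signed graph $E$ of Section 3 with $\Lambda=C_0P$ and $\lambda=C_0H/P^2$. Then
$$
h\asymp\max\{h_*,r^{-1/2}\},\qquad \Delta\asymp r/h^2.\tag{6}
$$
Moreover $D^8\Lambda^7\lambda^{-12}\le CD^8r^{31/2}\le Cm^{47/48}$. Since $m\ge r^{24}$ is large, Proposition 7 applies.

Let $\delta^2=\min\{1,\Delta q/(nh^2)\}$. Set $A_{0,jk}=\delta\,a(u_j+v_k)$ for $j,k\le q$, and set the other entries to zero. Each Fourier coefficient of $a$ contributes a matrix of rank one, so $A_0\in\mathcal A(r)$. On an edge of sign $\omega$ the entry equals $\omega\delta h$.

Let $\mathcal G$ be the event that $|E|\le36\Delta q$ and that all degrees are at most $6\Delta+20D\log_2m$. On $\mathcal G$, let $\Pi$ give mass $1/(36\Delta q)$ to each edge. Spread the remaining mass uniformly over $\{q+1,\dots,2q\}^2$. Since $\Delta\ge cr$, we have $\Pi\in\mathcal P(L)$.

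**The probability of $\mathcal G$.** Each degree is binomial with mean $\Delta$. So the degree condition fails with probability at most $m^{1-20D}$.

Given the row types, the sums $p\sum_jW_0(u_j+v_k)$ are independent over $k$. They lie in $[0,\Delta\Lambda]$ and have mean $\Delta$. Two applications of Chernoff's bound give
$$
\mathbb P(|E|>36\Delta q)\le2^{-6q/\Lambda}+2^{-36\Delta q}\le m^{-20D}.
$$
A fixed pair is an edge with probability $p\ge1/m$. Therefore
$$
\mathbb P_0(\mathcal G^c)\le2m^{2-20D}\le\tfrac12m^{-15D}.\tag{7}
$$

**From an estimator to a polynomial.** Fix $\hat A\in\mathcal E_D$ and $e_0\in[q]^2$, and work under $\mathbb P_0$. Let $\mathcal N_{e,y}$ be the law of an observation at $e$ with mean $y$. Let $\mathcal N$ be the law of an observation drawn uniformly from the second block. On $\mathcal G$, one observation under $(\Pi,A^{e_0})$ has law
$$
\mathcal N+\frac1{36\Delta q}\Big[(\mathcal N_{e_0,0}-\mathcal N)+\sum_{e\ne e_0,\ \omega}Z_{e,\omega}(\mathcal N_{e,\omega\delta h}-\mathcal N)\Big].
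$$
This is affine in $Z$. Hence, on $\mathcal G$, we have $\mathbb E_{\Pi,A^{e_0}}\hat A_{e_0}=\delta hf$ for a polynomial $f$ of degree at most $D$ in $(Z_{e,\omega})_{e\ne e_0}$. Proposition 7 yields
$$
\mathbb E_0(f-x)^2\ge1+\mathbb E_0f^2-(\mathbb E_0f^2)^{1/2}\ge\tfrac34.\tag{8}
$$

**Restriction to $\mathcal G$.** We must check that (8) is not carried by $\mathcal G^c$. Write $Z_{e,\omega}=\mathbf 1\{U_e\le p_{e,\omega}\}$ with independent uniform variables $U_e$. By part 4 of Lemma 6, each $U_e$ can be replaced by a finitely valued variable whose atoms have probability at least $m^{-2}$. The same bound on atoms holds for the types, when the two endpoint types of $e_0$ are counted as one variable.

Thus $f-x$ is a sum of functions of at most $3D$ among at most $m^2$ independent variables. Its Hoeffding decomposition has at most $m^{9D}$ orthogonal terms. The supremum of each term is at most $m^{3D}$ times its $L_2$ norm. Consequently
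$$
\|f-x\|_\infty^2\le m^{15D}\,\mathbb E_0(f-x)^2.
$$
With (7) and (8), this gives $\mathbb E_0[(f-x)^2\mathbf 1_{\mathcal G}]\ge3/8$.

**Conclusion.** The choice of $\delta$ permits the use of Lemma 4 on every edge. Sum over the $q^2$ pairs, each of which is an edge with probability $p$. The supremum of the risk is at least
$$
\frac{q^2p}{36\Delta q}\cdot\frac{\delta^2h^2}6\cdot\frac38=\frac1{576}\min\Big\{h^2,\frac{\Delta q}n\Big\}.
$$
By (6), this is at least $c\min\{h^2,h_*^4/h^2\}\ge c\min\{h_*^2,rh_*^4\}$, as claimed. ∎

## Appendix B: Proof of Lemma 6

We use two known devices. Functions constant on the lines through the origin of a finite plane have a flat spectrum, as in Dillon's bent functions [8]. A suitable weight on a hexagon produces three uniform variables with a constant sum; cf. [12].

Label the $P+1$ lines through the origin of $\mathbb F_P^2$ by the integers $-Q,\dots,Q$. Let $T(z)$ be the label of the line containing $z\ne0$, and let $T(0)=0$. For $g=(g_1,g_2,g_3)\in(\mathbb F_P^2)^3$, set
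$$
a(g)=\frac{T(g_1)+T(g_2)+T(g_3)}{3Q}.
$$
Each summand depends on one factor of size $P^2$. This gives part 1.

For $\tau=\pm H$, define a weight on $\{-Q,\dots,Q\}^3$ by
$$
w(t)=(|t_1|+|t_2|+|t_3|)\,\mathbf 1\{t_1+t_2+t_3=\tau\}.
$$
Fix $t_1=y$. Up to $O(H)$ points, each of $t_2$ and $t_3$ ranges over $[-Q,Q]\cap[-y-Q,-y+Q]$. The total weight is therefore
$$
|y|(2Q-|y|)+Q^2+(Q-|y|)^2+O(QH)=2Q^2+O(QH).
$$
Let $\nu$ be $w$ normalized to a probability. For $c_0$ small enough,
$$
\nu(t_i=y)=\frac{1+O(H/P)}{P+1},\qquad \nu(t)\le\frac C{P^2}.\tag{9}
$$
Two coordinates determine the third, so the second bound also holds for the two-dimensional marginals.

Draw $t$ from $\nu$. Then draw the $g_i$ independently and uniformly among the non-zero points of the lines $t_i$. Let $W_\pm$ be the density of $g$ with respect to the uniform law. On its support it equals $P^6\nu(t)/(P-1)^3\le CP$. Part 2 is immediate. Part 4 holds because $w$ is integer valued and its total mass, of order $P^3$, is the same for both signs.

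A non-trivial character of $\mathbb F_P^2$ is trivial on exactly one line $t^*$. Its mean over the non-zero points of line $t$ is
$$
\phi(t)=\frac{P\,\mathbf 1\{t=t^*\}-1}{P-1}.
$$
In particular $|\phi|\le1$ and $\sum_t|\phi(t)|\le3$.

Let $\chi=\chi_1\chi_2\chi_3$. If exactly one factor is non-trivial, the first bound in (9) gives $|\widehat W_\pm(\chi)|\le CH/P^2$. If at least two are non-trivial, the bound on the two-dimensional marginals gives $|\widehat W_\pm(\chi)|\le9C/P^2$. This proves part 3. ∎

## Appendix C: Proof of Proposition 8

Put $w=\lfloor2^b/b\rfloor$, $t=bw$ and $N=4(D+1)t^2$. Then $2^{b-1}\le t\le2^b$. We call the elements of $[N]$ *colours*.

### C.1. The basic types

A column type $v$ consists of $2b$ *registers*, each with $w$ cells, and a colour in each cell. A row type $u$ consists of a set $\sigma$ of $b$ registers and a list of $t-1$ colours.

Define a joint law $\nu$ of $(u,v)$ as follows. Choose $v$ and $\sigma$ uniformly. Put the $t$ cells of $\sigma$ in a uniformly random order, and let $u$ list the colours of the first $t-1$ of them. Both marginals of $\nu$ are uniform. The omitted colour $c(u,v)$ is determined by $(u,v)$, as a difference of multisets.

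For any $\theta:[N]\to\{\pm1\}$, let
$$
B^\theta(u,v)=\sum_{l=1}^{2b}\mathbf 1\{l\in\sigma\}\sum_{z\text{ in register }l\text{ of }v}\theta(z)\ -\sum_{z\text{ in the list of }u}\theta(z).
$$
This matrix has rank at most $2b+1$ and entries bounded by $2^{b+1}$. On the support of $\nu$ it equals $\theta(c(u,v))$.

Consider the walk that starts at a uniform column type and moves alternately to row and column types, using the conditional laws of $\nu$. Each move carries the colour $c(u,v)$.

**Lemma 11.** *Take independent walks with $2\ell_1,\dots,2\ell_J$ moves, where $2\sum\ell_i\le D+1$. The probability that every colour is carried by an even number of all these moves is at most $\rho^{\sum\ell_i}$, where $\rho=12b/2^b$.*

*Proof.* We realize the walks with *tokens*. Their colours are independent and uniform, and independent of all other choices. Initially each cell holds an unmarked token. The two kinds of moves are as follows.

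- *Column to row.* Choose $\sigma$ uniformly. Use and discard one uniformly chosen token in its cells. Keep the other $t-1$ tokens of $\sigma$, and discard the rest.
- *Row to column.* Create and use one new *marked* token. Place it and the $t-1$ kept tokens uniformly at random in the cells of $\sigma$. Fill the other cells with new unmarked tokens.

The colour of a move is that of the token used. An unmarked token is used at most once. Let $U$ be the number of used unmarked tokens.

Reveal first the colours of the marked tokens, and then those of these $U$ tokens one at a time. If all multiplicities are even, at least $U/2$ of the latter repeat a colour already seen. Given the movements of the tokens, this has probability at most
$$
2^U\big((D+1)/N\big)^{U/2}=t^{-U}.
$$
It remains to show that $\mathbb E\,t^{-U}\le\rho^\ell$ for a single walk with $2\ell$ moves.

Give a column-to-row move weight $1$ if it uses a marked token, and weight $1/t$ otherwise. Suppose the current row keeps $K$ marked tokens and has register set $\sigma$. The next column then holds $K+1$ marked tokens, placed uniformly in $\sigma$. Let $K'$ and $\sigma'$ refer to the next row.

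We have $\sigma'=\sigma$ with probability $\binom{2b}b^{-1}\le1/t$, and always $K'\le K+1$. If $\sigma'\ne\sigma$, at most a fraction $1-1/b$ of the cells of $\sigma$ lie in $\sigma'$. The number $S$ of marked tokens in $\sigma'$ is then hypergeometric. Hoeffding's comparison with sampling with replacement gives $\mathbb E2^S\le(2-1/b)^{K+1}$. Given $S$, the expected weight is at most $(K+2)/t$, and $K'\le S$. Hence
$$
\mathbb E\big[\text{weight}\cdot2^{K'}\big]\le\frac{2^{K+1}}t\Big[1+(K+2)\Big(1-\frac1{2b}\Big)^{K+1}\Big]\le\frac{4b+2}t\,2^K\le\rho\,2^K .
$$
The first move has weight $1/t\le\rho$ and leaves $K=0$. Iterating proves the lemma. ∎

### C.2. The graph

From now on a type is an $s$-tuple of basic types, with joint law $\nu_s=\nu^{\otimes s}$. Let $\mathcal U$ and $\mathcal V$ be the sets of row and column types, so that $|\mathcal V|=N^{2ts}$.

Let $m'\le m$ be the largest multiple of $|\mathcal U||\mathcal V|$. By (3), $m'\ge m/2$ and $m'\ge\Delta|\mathcal V|$. Assign types to $m'$ rows and $m'$ columns, using all types equally often. Join a row of type $u$ and a column of type $v$, independently for all pairs, with probability
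$$
\frac\Delta{m'}\,|\mathcal U||\mathcal V|\,\nu_s(u,v)\le1.
$$
Each vertex has expected degree $\Delta$. The expected number of its neighbours of a given type is $\Delta$ times the transition probability of the walk. Each edge has $s$ colours, one for each coordinate.

An *even cover* is a non-empty set of edges in which every vertex has even degree and, in each coordinate, every colour occurs an even number of times. Such a set is a union of edge-disjoint cycles.

Summing over the vertices of a cycle of length $2\ell$ gives at most $|\mathcal V|\Delta^{2\ell}$ times the probability of the corresponding closed walk of types. The factor $|\mathcal V|$ accounts for the starting type. We may then drop the requirement that the walk closes.

Put $g=\lceil2t\log_2N\rceil+2$. The expected number of cycles of length less than $2g$ is at most $g|\mathcal V|\Delta^{2g}$.

Next consider even covers with at most $D+1$ edges, made of cycles of length at least $2g$. The $s$ coordinates of the walks are independent, and $\Delta^2\rho^s=2^{-s}$. By Lemma 11, the expected number of these covers is at most
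$$
\sum_{J\ge1}\Big(\sum_{\ell\ge g}|\mathcal V|(\Delta^2\rho^s)^\ell\Big)^J\le\sum_{J\ge1}2^{-J}=1.
$$

Delete one edge from each short cycle and from each of these covers. Since $\log N\le C(b+\log D)$, condition (3) makes the expected number of deletions at most $m'/10$. Also delete every edge having an endpoint with more than $10\Delta$ other edges. By Markov's inequality, this removes at most $\Delta m'/5$ edges in expectation.

As $\Delta\ge1$, some realization leaves a graph $E$ with at least $\Delta m'/2$ edges and maximal degree at most $11\Delta$. It has no even cover with $D+1$ or fewer edges.

### C.3. The matrix

Take independent uniform signs $\eta_j$ and $\eta'_k$ for the rows and columns, and independent uniform functions $\theta_1,\dots,\theta_s:[N]\to\{\pm1\}$. Set
$$
B_{jk}=h\,\eta_j\eta'_k\prod_{l=1}^sB^{\theta_l}(u_{j,l},v_{k,l}),
$$
with zeros in the unused rows and columns. Rank is submultiplicative under entrywise products, so $B\in\mathcal A((2b+1)^s)$.

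On an edge $e=(j,k)$ with colours $c_1,\dots,c_s$, we have $B_e/h=\eta_j\eta'_k\prod_l\theta_l(c_l)$. The product of these signs over a non-empty set of edges has mean zero unless the set is an even cover. Hence any $D+1$ of them are independent and uniform. ∎

## Appendix D: Proof of Proposition 3

Put $Z=(m/n)\sum Y_iX_i$ and $B=\mathbb EZ=A_0/m$. Then $\|B\|\le1$, and the loss of $m\hat B$ is $\|\hat B-B\|_2^2$.

By the matrix Bernstein inequality in [15, Proposition 11], with probability at least $1-\exp(-y)$,
$$
\|Z-B\|\le C\max\Big\{\sqrt{\frac{m(y+\log m)}n},\ \frac{m\log m\,(y+\log m)}n\Big\}.
$$
Thus $\|Z-B\|\le\tau:=C\sqrt{m\log(m)/n}$ with probability at least $1-m^{-4}$. Also, for $j\ge1$,
$$
\mathbb P(\|Z-B\|>j)\le\exp\{-cjn/(m\log m)\}.\tag{10}
$$

Let $K$ be the largest odd integer not exceeding $1/\tau$, let $T_K$ be the Chebyshev polynomial, and let $J=\lceil\log m\rceil$. Define
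$$
\psi(x)=\Big(\frac{2T_K(x/2)}{Kx}\Big)^2,\qquad g(x)=x(1-\psi(x))^J .
$$
For $|x|\le2$ we have $|T_K(x/2)|=|\sin(K\arcsin(x/2))|$. So $0\le\psi\le\min\{1,4/(Kx)^2\}$ on $[-2,2]$, and $\psi\ge0.9$ on $[0,\tau]$. It follows that
$$
|g|\le2\ \text{ and }\ |g(x)-x|\le C\sqrt J\,\tau\ \text{ on }[-2,2],\qquad |g|\le\tau/m\ \text{ on }[0,\tau].
$$

Obtain $\hat B$ by applying $g$ to the singular values of $Z$. Since $g$ is odd, the entries of $\hat B$ are polynomials in $Z$ of degree $D\le2JK\le C\sqrt{(n/m)\log m}$.

Suppose $\|Z-B\|\le\tau$. All singular values of $Z$ after the $r$th are then at most $\tau$. The best rank-$r$ approximation $Z_r$ satisfies $\|Z_r-B\|_2^2\le8r\tau^2$ and $\|\hat B-Z_r\|_2^2\le CrJ\tau^2$. This gives the announced rate on this event.

The event $\tau<\|Z-B\|\le1$ contributes at most $Cm^{-3}$ to the risk. If $j<\|Z-B\|\le j+1$, Chebyshev's growth bound for polynomials limits the loss to $Cm(j+2)^{2D}$. Since $n\ge m\log^4m$, the quantity $n/(m\log m)$ exceeds any fixed multiple of $D+\log m$ for large $m$. By (10), these events contribute at most $Cm^{-3}$ in total. ∎
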